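\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{{\mathbb Z}}

\title{GCD sums from an inequality at a single prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The upper bounds of Aistleitner, Berkes, and Seip for the sums
\[
\sum_{k,\ell=1}^N\frac{(\gcd(n_k,n_\ell))^{2\alpha}}{(n_kn_\ell)^\alpha},
\qquad 0<\alpha<1,
\]
are given a short elementary proof that retains their explicit dependence on
$\alpha$. The sum is compared with an Euler product by induction on the number
of primes, and the inductive step is an application of the Cauchy--Schwarz
inequality. The same argument yields G\'al's theorem and the corresponding
bounds for spectral norms. A refinement of the inductive step recovers the
optimal upper bound of de la Bret\`eche and Tenenbaum for $\alpha=1/2$.
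\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this note is the size of
\[
\Gamma_\alpha(N):=\sup\ \frac1N\sum_{k,\ell=1}^N
\frac{(\gcd(n_k,n_\ell))^{2\alpha}}{(n_kn_\ell)^\alpha},
\]
where $\alpha>0$ and $n_1,\dots,n_N$ range over all choices of $N$ distinct
positive integers. No term of the sum exceeds $1$, so
$1\le\Gamma_\alpha(N)\le N$.

The problem originates in Koksma's work on uniform distribution. G\'al \cite{G}
showed in 1949 that $\Gamma_1(N)\asymp(\log\log N)^2$, and Dyer and Harman
\cite{DH} obtained upper bounds for $1/2\le\alpha<1$. These were greatly
improved by Aistleitner, Berkes, and Seip \cite[Theorem 1]{ABS}, whose result we
will prove in the following form.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that
\[
\Gamma_\alpha(N)\le C\exp(g(\alpha,N))
\]
for all $N\ge3$ and $0<\alpha<1$. Here
\[
g(\alpha,N)=\left(\frac{8}{1-\alpha}+\frac{16\cdot2^{-\alpha}}{\sqrt{2\alpha-1}}\right)
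\frac{(\log N)^{1-\alpha}}{(\log\log N)^{\alpha}}
+\frac{(\log N)^{(1-\alpha)/2}}{1-\alpha}
\]
if $1/2<\alpha<1$, and
\[
g(\alpha,N)=50\alpha(\log N\log\log N)^{1/2}+(1-2\alpha)\log N
\]
if $0<\alpha\le1/2$.
\end{theorem}

The bound stated in \cite{ABS} is
$C_\varepsilon\exp((1+\varepsilon)g(\alpha,N))$ for every $\varepsilon>0$, which
follows because $g>0$. The proof given there first rearranges the $n_k$ by a
version of G\'al's combinatorial procedure and then estimates a Poisson integral
on a polydisc. The simplest earlier proof that we know of is due to Lewko and
Radziwi\l\l\ \cite{LR}, who do not make the dependence on $\alpha$ explicit.
They write the sum as an expectation involving a random Euler product, bound the
high moments of this product by means of Bessel functions, and split the
expectation according to the size of the product. For $\alpha\le1/2$, stronger
bounds are now known \cite{BHS,BS,BT}; their proofs again involve combinatorial
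rearrangement.

We will work directly with the finite sum. Sorting the integers by the power of
one prime $p$ dividing them, we obtain sums of the same kind in which $p$ no
longer occurs. If we aim at a bound of the form $N^{1+\delta}$ times a constant,
then removing $p$ costs only a factor $1+O(p^{-2\alpha}/\delta)$. Multiplying
these factors and choosing $\delta$ proves the theorem. No rearrangement,
integral representation, or moment estimate is needed, and Chebyshev's upper
bound is all that we use about the distribution of the primes.

The closest antecedent is a paper of Green and Walker \cite{GW} on sets
containing many pairs with a large common divisor, which builds on the work of
Koukoulopoulos and Maynard \cite{KM}. The removal of one prime at a time from a
pair of sets is taken from there, and inequality \eqref{key} below is an
explicit variant of an estimate in the proof of \cite[Lemma 2.1]{GW}. Green and
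Walker keep the exponent fixed and use that estimate to describe a minimal
counterexample. What we add is the observation that, when $\delta$ is allowed to
tend to $0$ with $N$, such an estimate suffices by itself to bound
$\Gamma_\alpha(N)$. The induction is also an instance of the tensorization
principle familiar from the work of Bonami \cite{Bo} and Beckner \cite{Be} on
hypercontractivity. The passage from $\alpha>1/2$ to $\alpha\le1/2$ follows
\cite{ABS} and \cite{LR}.

Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{main}. The
other two sections are supplements: Section~\ref{sec:spec} treats spectral
norms, and Section~\ref{sec:half} shows that the method reaches the optimal
bound for $\alpha=1/2$.

\section{Proof of Theorem~\ref{main} via induction on the primes}\label{sec:proof}

The letter $p$ always denotes a prime, and $p_j$ is the $j$-th prime. We set
\[
L:=\log N,\qquad u_p=u_p(\alpha):=\frac1{p^\alpha-1}.
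\]
Theorem~\ref{main} will be derived from the following inequality.

\begin{theorem}\label{general}
For all $\alpha>0$, $\delta>0$, and $N\ge1$,
\[
\Gamma_\alpha(N)\le N^\delta\prod_p
\left(1+\min\left(2u_p,\frac{4u_p^2}{\delta}\right)\right).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\alpha>1/2$, let $r\ge0$ be an integer, and put
$V_r:=\sum_{j>r}u_{p_j}^2<\infty$. We apply Theorem~\ref{general} with
$\delta=2\sqrt{V_r/L}$, taking the first entry of the minimum for
$p_1,\dots,p_r$ and the second for the other primes. This gives
\begin{equation}\label{split}
\log\Gamma_\alpha(N)\le2\sum_{j\le r}u_{p_j}+4\sqrt{LV_r}.
\end{equation}

\smallskip\noindent\emph{The case $1/2<\alpha<1$.}
Chebyshev's bound $\pi(x)\le(\log4+o(1))x/\log x$ implies that
$p_j\ge\frac23j\log j$ for large $j$. Also, $u_p\le\frac43p^{-\alpha}$ when
$p\ge16$. Hence there is an integer $j_0\ge e^{16}$, independent of $\alpha$,
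such that
\[
u_{p_j}\le2(j\log j)^{-\alpha}\qquad\text{for } j>j_0.
\]
We take $r=\max(j_0,\lceil L\rceil)$. Then
$V_r\le4(\log L)^{-2\alpha}L^{1-2\alpha}/(2\alpha-1)$. Since $2u_p<5$, the
indices $j\le j_0$ and $j=r$ contribute at most $5(j_0+1)$ to the first term on
the right of \eqref{split}. The remaining indices satisfy $j_0<j<L$. For them we
have $2u_{p_j}\le j^{-\alpha}$, and also
$2u_{p_j}\le8(\log L)^{-\alpha}j^{-\alpha}$ if $j>\sqrt L$. Using
$\sum_{j\le X}j^{-\alpha}\le X^{1-\alpha}/(1-\alpha)$, we find that
\[
\log\Gamma_\alpha(N)\le5(j_0+1)+\frac{L^{(1-\alpha)/2}}{1-\alpha}
+\left(\frac8{1-\alpha}+\frac8{\sqrt{2\alpha-1}}\right)
\frac{L^{1-\alpha}}{(\log L)^\alpha}.
\]
This is at most $5(j_0+1)+g(\alpha,N)$, because $8\le16\cdot2^{-\alpha}$.

\smallskip\noindent\emph{The case $0<\alpha\le1/2$.}
As $\Gamma_\alpha(N)\le N$, we may suppose that $L\ge2$. Put $\sigma:=1/2+1/L$.
Since $(1-2^{-1/2})^{-2}<12$, we have
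\begin{equation}\label{sigma}
u_p(\sigma)^2\le12p^{-2\sigma},\qquad
\sum_pp^{-2\sigma}\le\log\zeta(2\sigma)\le\log(1+L/2)\le\log L.
\end{equation}
Thus \eqref{split} with $r=0$ gives $\log\Gamma_\sigma(N)\le14\sqrt{L\log L}$.
By H\"older's inequality and the relation
$2\alpha-2/L\le\alpha/\sigma\le2\alpha$,
\begin{equation}\label{holder}
\Gamma_\alpha(N)\le N^{1-\alpha/\sigma}\,\Gamma_\sigma(N)^{\alpha/\sigma}
\le e^2N^{1-2\alpha}\,\Gamma_\sigma(N)^{2\alpha}.
\end{equation}
This is the required bound, with $28$ in place of $50$.
\end{proof}

It remains to prove Theorem~\ref{general}, and we start with the inequality
belonging to a single prime. For $0<t<1$ and $0<\delta\le1$, let
$\lambda(t,\delta)$ be the supremum of
\[
Q:=\sum_{i,j\in\Z}t^{|i-j|}(a_ib_j)^{(1+\delta)/2}
\]
over all finitely supported nonnegative sequences with
$\sum_ia_i=\sum_jb_j=1$. The choice $a_0=b_0=1$ shows that
$\lambda(t,\delta)\ge1$.

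\begin{lemma}\label{local}
With $u:=t/(1-t)$, we have $\lambda(t,\delta)\le1+\min(2u,4u^2/\delta)$.
\end{lemma}

\begin{proof}
Choose $k$ so that $a_k+b_k$ is maximal, and put $x:=1-(a_k+b_k)/2$. By the
Cauchy--Schwarz inequality,
\[
R_h:=\sum_i\sqrt{a_ib_{i+h}}\le1\qquad\text{for every } h\in\Z.
\]
Since $\sqrt{a_ib_i}\le(a_i+b_i)/2\le1-x$, the terms of $Q$ with $i=j$ add up to
at most $(1-x)^\delta R_0\le1-\delta x$. The other terms add up to at most
$\sum_{h\ne0}t^{|h|}R_h$. If $h\ne0$, then $b_{k+h}\le1-b_k$. Separating the
term $i=k$ of $R_h$ and applying the Cauchy--Schwarz inequality to the rest, we
therefore get
\[
R_h\le\sqrt{1-b_k}+\sqrt{1-a_k}\le2\sqrt x.
\]
As $\sum_{h\ne0}t^{|h|}=2u$, it follows that
\begin{equation}\label{key}
Q\le1-\delta x+2u\min(1,2\sqrt x).
\end{equation}
This proves the lemma, because $4u\sqrt x\le\delta x+4u^2/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
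Since $\Gamma_\alpha(N)\le N$, we may suppose that $\delta\le1$. Write
$\lambda_p:=\lambda(p^{-\alpha},\delta)$ and, for finite sets $A$ and $B$ of
positive integers,
\[
S(A,B):=\sum_{m\in A}\sum_{n\in B}K(m,n),\qquad
K(m,n):=\frac{(\gcd(m,n))^{2\alpha}}{(mn)^\alpha}.
\]
We claim that if a finite set $P$ of primes contains every prime factor of every
element of $A\cup B$, then
\begin{equation}\label{claim}
S(A,B)\le(|A||B|)^{(1+\delta)/2}\prod_{p\in P}\lambda_p.
\end{equation}
We use induction on $|P|$. The claim is trivial if $A$ or $B$ is empty, so
suppose that neither is. If $P$ is empty, then $A=B=\{1\}$ and both sides equal
$1$. Otherwise fix $q\in P$, set
\[
A_i:=\{m:\ q\nmid m,\ q^im\in A\},\qquad a_i:=|A_i|/|A|\qquad(i\ge0),
\]
and define $B_j$ and $b_j$ likewise. Then $\sum_i a_i=\sum_j b_j=1$. We have
$K(q^im,q^jn)=q^{-\alpha|i-j|}K(m,n)$ whenever $q\nmid mn$, so the induction
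hypothesis gives
\begin{align*}
S(A,B)&=\sum_{i,j\ge0}q^{-\alpha|i-j|}S(A_i,B_j)\\
&\le(|A||B|)^{(1+\delta)/2}\Big(\prod_{p\in P\setminus\{q\}}\lambda_p\Big)
\sum_{i,j\ge0}q^{-\alpha|i-j|}(a_ib_j)^{(1+\delta)/2}.
\end{align*}
The last sum is at most $\lambda_q$, which proves \eqref{claim}. Taking $A=B$,
we obtain
\begin{equation}\label{product}
\Gamma_\alpha(N)\le N^\delta\prod_p\lambda(p^{-\alpha},\delta),
\end{equation}
and the theorem follows from Lemma~\ref{local}.
\end{proof}

Theorem~\ref{general} also contains G\'al's upper bound, for which the method of
\cite{ABS} gives only $O((\log\log N)^4)$. Take $\alpha=1$, $y=L\log L$, and
$\delta=1/y$. As $N\to\infty$, we have $N^\delta\to1$ and
$y\sum_{p>y}u_p^2\ll1/\log y$. Hence, by Mertens's product formula,
\[
\Gamma_1(N)\le(1+o(1))\prod_{p\le y}\frac{p+1}{p-1}
=\left(\frac{6e^{2\gamma}}{\pi^2}+o(1)\right)(\log\log N)^2,
\]
where $\gamma$ is Euler's constant. This is the optimal constant found in
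\cite[Theorem 1]{LR}.

\section{Spectral norms of GCD matrices}\label{sec:spec}

Let $\Lambda_\alpha(N)$ be the supremum of the spectral norms of the matrices
$(K(m,n))_{m,n\in A}$ with $|A|=N$. In \cite[Theorem 5]{ABS}, bounds for GCD
sums are transferred to $\Lambda_\alpha(N)$ at the price of a factor
$O(\log N)$. Like the method of \cite{LR}, the induction above avoids this loss.

\begin{theorem}\label{spectral}
Inequality \eqref{product} and Theorems~\ref{main} and~\ref{general} hold with
$\Lambda_\alpha(N)$ in place of $\Gamma_\alpha(N)$.
\end{theorem}

\begin{proof}
Let $0<\delta\le1$. For finitely supported nonnegative functions $F$ and $G$ on
the positive integers, we have
\[
\sum_{m,n}K(m,n)(F(m)G(n))^{(1+\delta)/2}
\le(\|F\|_1\|G\|_1)^{(1+\delta)/2}\prod_{p\in P}\lambda_p,
\]
where $P$ contains the prime factors of all numbers in their supports. The proof
is that of \eqref{claim}, with $A_i$ replaced by the function $F_i(m):=F(q^im)$
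on the integers prime to $q$, with $a_i:=\|F_i\|_1/\|F\|_1$, and likewise for
$G$. Given a vector $(c_m)_{m\in A}$ with $\sum|c_m|^2=1$, we take
$F(m)=G(m)=|c_m|^{2/(1+\delta)}$. H\"older's inequality gives
$\|F\|_1^{1+\delta}\le N^\delta$, and so \eqref{product} holds for
$\Lambda_\alpha(N)$.

The only other properties of $\Gamma_\alpha(N)$ used above were
$1\le\Gamma_\alpha(N)\le N$ and the first inequality in \eqref{holder}. The
former clearly holds for $\Lambda_\alpha(N)$. The latter follows from H\"older's
inequality with the weights $|c_mc_n|$, whose sum is at most $N$.
\end{proof}

\section{The optimal bound for $\alpha=1/2$}\label{sec:half}

For large $N$, put $L_2:=\log L$, $L_3:=\log L_2$, and $T:=\sqrt{LL_3/L_2}$.
Bondarenko and Seip \cite{BS} improved the case $\alpha=1/2$ of
Theorem~\ref{main} to $\log\Gamma_{1/2}(N)\ll T$, and de la Bret\`eche and
Tenenbaum \cite{BT} proved that $\log\Gamma_{1/2}(N)\sim2\sqrt2\,T$. We close by
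deducing the upper bound in their theorem from \eqref{product}.

\begin{theorem}\label{half}
As $N\to\infty$, we have $\log\Gamma_{1/2}(N)\le(2\sqrt2+o(1))T$.
\end{theorem}

For this we need to sharpen Lemma~\ref{local} when $u$ is small compared with
$\delta$.

\begin{lemma}\label{local2}
If $u=t/(1-t)$ and $4u/\delta\le\rho<1$, then
\[
\lambda(t,\delta)\le1+(\sqrt2+\rho)^2u^2\left(1+\frac1{2\delta\log(1/\rho)}\right).
\]
\end{lemma}

\begin{proof}
Let $k$ and $x$ be as in the proof of Lemma~\ref{local}. We may suppose that
$Q>1$, and then \eqref{key} forces $\sqrt x<4u/\delta\le\rho$. We divide the
terms of $Q$ into three groups. Since $\sqrt{a_kb_k}\le1-x$ and
$\sum_{i\ne k}\sqrt{a_ib_i}\le x$, the terms with $i=j$ contribute at most
\[
1-x+x^{1+\delta}\le1-(1-\rho^{2\delta})x.
\]
By the Cauchy--Schwarz inequality and the bound $\sum_{h\ne0}t^{2|h|}\le2u^2$,
the terms in which exactly one of $i$ and $j$ equals $k$ contribute at most
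\[
\sqrt2\,u\big(\sqrt{1-a_k}+\sqrt{1-b_k}\big)\le2\sqrt2\,u\sqrt x.
\]
Among the remaining terms, those with $j-i=h$ contribute at most
$t^{|h|}\sqrt{(1-a_k)(1-b_k)}\le t^{|h|}x$, for a total of at most
$2ux\le2\rho u\sqrt x$. Consequently,
\[
Q\le1-(1-\rho^{2\delta})x+2(\sqrt2+\rho)u\sqrt x
\le1+\frac{(\sqrt2+\rho)^2u^2}{1-\rho^{2\delta}}.
\]
We finish by using that $1/(1-e^{-s})\le1+1/s$ for $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
By \eqref{holder}, it is enough to bound $\Gamma_\sigma(N)$ for
$\sigma=1/2+1/L$. We set
\[
\delta:=\sqrt2\,T/L,\qquad y:=192/\delta^2,\qquad z:=yL_3,
\]
and write $u_p=u_p(\sigma)$ and $\lambda_p=\lambda(p^{-\sigma},\delta)$. Then
$\log y\sim\log z\sim L_2$ and $L_3/(\delta L_2)=T/\sqrt2$. We will use
Mertens's estimate $\sum_{p\le v}1/p=\log\log v+c+O(1/\log v)$, in which $c$ is
a constant. Together with Lemma~\ref{local}, \eqref{sigma}, and Chebyshev's
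bound, it gives
\[
\sum_{p\le z}\log\lambda_p\ll\sum_{p\le y}\frac1{\sqrt p}
+\frac1\delta\sum_{y<p\le z}\frac1p\ll\frac{\log L_3}{\delta L_2}=o(T).
\]
For $p>z$, we see from \eqref{sigma} that Lemma~\ref{local2} applies with
$\rho=\sqrt{y/p}\le L_3^{-1/2}$. Since $u_p^2=(1+o(1))p^{-2\sigma}$ uniformly in
this range, we get
\[
\sum_{p>z}\log\lambda_p\le(2+o(1))
\left(\sum_{p>z}p^{-2\sigma}+\frac1\delta\sum_{p>z}\frac1{p\log(p/y)}\right).
\]
The first sum on the right is at most $L_2=o(T)$, by \eqref{sigma}. By partial
summation, the second equals
\[
\int_z^\infty\frac{dv}{v\log v\,\log(v/y)}+O\Big(\frac1{L_2}\Big)
=\frac1{\log y}\log\frac{\log z}{\log L_3}+O\Big(\frac1{L_2}\Big)
=(1+o(1))\frac{L_3}{L_2}.
\]
Inserting these estimates into \eqref{product}, we conclude that
\[
\log\Gamma_\sigma(N)\le\delta L+\frac{2L_3}{\delta L_2}+o(T)=(2\sqrt2+o(1))T.
\qedhere
\]
\end{proof}

\end{document}
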